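\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\bsgn}{\overline{\mathrm{sgn}}}
\newcommand{\cO}{\mathcal O}
\newcommand{\ckO}{{\check{\mathcal O}}}
\newcommand{\Un}{\mathrm{Unip}^{\xi}_{\ckO}}
\newcommand{\LC}{{}^L\mathcal C}
\newcommand{\sfW}{\mathsf W}
\newcommand{\rg}{\mathrm g}
\newcommand{\rb}{\mathrm b}
\newcommand{\sv}{\mathsf v}
\newcommand{\sh}{\mathsf h}
\newcommand{\half}{\tfrac12}

\title{Special unipotent representations\\ of nonlinear covers of spin groups}
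\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the special unipotent representations of all finite nonlinear covers of the real and quaternionic spin groups. For the covers of $\Spin^*(2n)$ and of $\Spin(2,q)$, $q\geq5$, we construct all of them and decide which are unitarizable; exactly one family is not. We also show that the counting inequality of Barbasch, Ma, Sun and Zhu for a maximal ideal is an equality for every real reductive group in Harish-Chandra's class.
\end{abstract}

\section{Introduction and the main results}\label{sec:intro}

In \cite{BMSZ3}, Barbasch, Ma, Sun and Zhu classify the genuine special unipotent representations of the linear groups $\Spin(p,q)$ and $\Spin^*(2n)$ and prove that they are unitarizable. This complements their work \cite{BMSZ1,BMSZ2} on classical groups. Unitarity has since been proved for all Arthur packets of linear groups \cite{AIMV}, and Yu \cite{Yu} has given a uniform classification for quasi-distinguished orbits, for linear and metaplectic groups.

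Most spin groups are not simply connected. For their nonlinear covers, the results closest to ours are those of Tsai \cite{Ts1,Ts2} and Barbasch--Tsai \cite{BT}, who count genuine representations by coherent continuation for particular small orbits. Small unitary representations of these covers are constructed in \cite{Kn,LS}. The unitarity criterion of Davis and Mason-Brown \cite[Theorem 5.22]{DMB} allows nonlinear groups, but it assumes an irreducible associated cycle.

In this paper we extend the count of \cite{BMSZ3} to every finite cover and every orbit. The strategy is that of \cite{BMSZ3}: one counts with the coherent continuation representation, and then compares the count with induced representations. Two of its ingredients have to be replaced. The counting formula of \cite{BMSZ1} is proved there only as an inequality for our groups, and tensoring with a spin module no longer reduces the problem to an orthogonal group.

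\medskip

Let $m\geq5$ and $n:=\lfloor m/2\rfloor$. Let $G_0$ be either the identity component $\SO_0(p,q)$, with $p+q=m$ and $p,q\geq2$, or $\SO^*(2n)$, with $m=2n$. (If $\min(p,q)\leq 1$, the spin group is simply connected.) Let $\xi$ be a character of finite order of $\pi_1(G_0)$, and let $G$ be a finite connected cover of $G_0$ such that $\xi$ factors through the kernel of $G\to G_0$.

Let $\ckO$ be a nilpotent orbit in the Langlands dual Lie algebra, which is $\mathfrak{so}_{m}(\C)$ for even $m$ and $\mathfrak{sp}_{m-1}(\C)$ for odd $m$. It determines an infinitesimal character $\lambda_\ckO$ and a maximal ideal $I_\ckO$ of the enveloping algebra \cite{BV2}. The associated variety of $I_\ckO$ is the closure of the Barbasch--Vogan dual orbit $\cO$. Denote by $\Un$ the set of isomorphism classes of irreducible Casselman--Wallach representations of $G$ that are annihilated by $I_\ckO$ and on which $\pi_1(G_0)$ acts by $\xi$.

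For $\SO_0(p,q)$ we write $\xi=(\xi_+,\xi_-)\in(\mathbb Q/\Z)^2$, meaning that the rotation group of a positive (resp.\ negative) plane acts with weights in $\xi_++\Z$ (resp.\ $\xi_-+\Z$). For $\SO^*(2n)$ we write $\xi\in\mathbb Q/\Z$, using the weights of $\mathrm U(1)\subset\mathrm U(n)$. The linear cases are $\xi=(0,0),(\half,\half)$ and $\xi=0,\half$, respectively. Up to interchanging $p$ and $q$, three cases remain:
\begin{itemize}
\item $G_0=\SO_0(p,q)$ and $\xi=(\half,0)$;
\item $G_0=\SO_0(2,q)$ and $2\xi_+\neq0$;
\item $G_0=\SO^*(2n)$ and $2\xi\neq0$.
\end{itemize}

We begin with the first case. Call a row of the Young diagram of $\ckO$ \emph{good} if its length and $m$ have opposite parities, and \emph{bad} otherwise. Write
\[
R_1\geq R_2\geq\cdots\qquad\text{and}\qquad B_1=B_1\geq\dots\geq B_l=B_l>0
\]
for the lengths of the good rows and of the bad rows. Extend both sequences by zeros, and put $B_0:=\infty$, $n_\rb:=B_1+\dots+B_l$ and $n_\rg:=n-n_\rb$. Let $s$ be the number of good rows if $m$ is even, and let $s:=2l+1$ if $m$ is odd. Put $h:=\lfloor s/2\rfloor$.

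We say that $\ckO$ is \emph{interlaced} if
\begin{equation}\label{eq:int}
B_{\lfloor j/2\rfloor+1}-1\leq R_j\leq B_{\lfloor j/2\rfloor}+1\qquad(1\leq j\leq s),
\end{equation}
and if moreover $l\leq h$ when $m$ is even, and $R_{s+1}\leq2$, $R_{s+2}=0$ when $m$ is odd. For such an orbit, let $u$ (resp.\ $v$) be the number of $j$ for which the right (resp.\ left) inequality in \eqref{eq:int} is an equality. Let $d$ be the number of $i\geq1$ with $2i+1\leq s$ and $R_{2i}>R_{2i+1}$. Define
\[
Q_\ckO(t):=2^d\,t^{u-h}(1+t)^{s-u-v}\,T(t),
\]
where
\[
T(t):=\begin{cases}
1,&\text{if $m$ is even};\\
t^{R_{s+1}/2},&\text{if $m$ is odd and $R_s>0$};\\
(1+t/2)/(1+t),&\text{if $m$ is odd and $R_{s-1}>R_s=0$};\\
1/(1+t),&\text{if $m$ is odd and $R_{s-1}=R_s=0$}.
\end{cases}
\]
Put $e_p:=2$ if $p$ is even, and $e_p:=1$ if $p$ is odd.

\begin{theorem}\label{thm:count}
Suppose that $G_0=\SO_0(p,q)$ and $\xi=(\half,0)$.

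\noindent(a) If $\ckO$ is not interlaced, then $\Un$ is empty.

\noindent(b) If $\ckO$ is interlaced, then $\sharp(\Un)$ is the coefficient of $t^{p-2n_\rb}$ in $e_p\,Q_\ckO(t)$. In particular, for even $m$,
\[
\sharp(\Un)=e_p\,2^d\binom{s-u-v}{p-2n_\rb+h-u}.
\]
\end{theorem}

For the linear group $\Spin(p,q)$, genuine special unipotent representations exist only if $|p-q|\leq1$ and every row length has even multiplicity \cite{BMSZ3}. Neither restriction persists. For example, let $\ckO=(2g+1,2b,2b,1)$ with $1\leq b\leq g$. Then there are $1,4,1$ representations for $p=4b-1,4b,4b+1$ respectively, however large $g$ is.

Next let $G_0=\SO_0(2,q)$ and $\xi_-=0$. Let $K$ be a maximal compact subgroup of $G$. For $\alpha\in\xi_++\Z$, let $\omega_\alpha$ be the character of $K$ of weight $\alpha$. Let $P=MAN$ be the stabilizer of an isotropic line, so that $M$ covers $\SO(1,q-1)$. The restriction of $\omega_\alpha$ to $K\cap M$ extends to a character of $M$ that is trivial on the identity component and depends only on $\alpha$ modulo $2$. Let $\sigma_y$ be the spherical principal series of $\SO(1,q-1)$ with parameter $y$; in both groups the restricted root $e_i$ has parameter $1$. Put
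\[
J(\alpha):=\Ind_P^G(\omega_\alpha\sigma\otimes e^x)\qquad(\text{normalized induction}),
\]
where $(x,\sigma)$ is attached to $\ckO$ by the following table.
\begin{equation}\label{eq:table}
\begin{array}{l|l|c|l}
\ckO\ (q\text{ even})&\ckO\ (q\text{ odd})&(x,\sigma)&\cO\\ \hline
(q-1,1^3)&(q-1,1^2)&(0,1)&(3,1^{q-1})\\
(q-3,1^5)&(q-3,1^4)&(0,\sigma_0)&(5,1^{q-3})\\
&(q-3,2,1^2),\ q\geq5&(0,\sigma_{1/2})&(5,1^{q-3})\\
&(q-1,2)&(\half,1)&(3,1^{q-1})
\end{array}
\end{equation}

\begin{theorem}\label{thm:2q}
Suppose that $G_0=\SO_0(2,q)$.

\noindent(a) Let $\xi_-=0$ and $\xi_+\neq0$. Then $\Un$ is empty unless $\ckO$ appears in \eqref{eq:table}, in which case it consists of the constituents of $J(\alpha)$ and $J(\alpha+1)$. If $\xi_+=\half$, $q$ is odd, and $\ckO$ is $(q-1,1^2)$ or $(q-3,2,1^2)$, then both have length two and $\sharp(\Un)=4$. Otherwise both are irreducible and $\sharp(\Un)=2$.

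\noindent(b) Let $\xi_-=\half$ and $\xi_+\neq\half$. If $q\geq5$, then $\Un$ is empty. If $q\leq4$ and $2\xi_+\neq0$, it is empty unless $q=3$ and $\ckO$ is the zero orbit, when it has one element.
\end{theorem}

Finally let $G_0=\SO^*(2n)$. Suppose that $\ckO$ is very even, that is, it has no good rows. Let $P$ be a parabolic subgroup of $G$ whose Levi factor $L$ covers $L_0=\prod_{i=1}^l\GL_{B_i/2}(\mathbb H)$. As $L_0$ is simply connected, $L$ is the product of $L_0$ and the kernel of $G\to G_0$. Put $I(\xi):=\Ind_P^G(1\otimes\xi)$.

\begin{theorem}\label{thm:star}
Suppose that $G_0=\SO^*(2n)$ and $2\xi\neq0$. If $\ckO$ is not very even, then $\Un$ is empty. For a very even Young diagram, $I(\xi)$ is irreducible; the set $\Un$ equals $\{I(\xi)\}$ for one of the two orbits with this diagram, and is empty for the other.
\end{theorem}

\begin{theorem}\label{thm:unit}
The representations in Theorems \ref{thm:2q}(a) and \ref{thm:star} are unitarizable, except for those of covers of $\SO_0(2,q)$ attached to $\ckO=(q-1,2)$ with $q$ odd. None of the latter is unitarizable.
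\end{theorem}

Together with \cite{BMSZ2,BMSZ3}, this decides the unitarity of every special unipotent representation of every connected group with finite center and Lie algebra $\mathfrak{so}^*(2n)$ or $\mathfrak{so}(2,q)$, $q\geq5$. It also shows that the unitarity theorem of \cite{BMSZ3} already fails on the double cover of $\Spin(2,q)$ for odd $q$. The degenerate principal series $J(\alpha)$ with $\sigma=1$ were analyzed by Sahi \cite{Sa}, including their unitarity. What we add about them is that they exhaust $\Un$.

\begin{remark}
For $\xi=(\half,0)$ and $p\geq3$ we obtain only the count. We do not construct these representations, and we do not decide their unitarity.
\end{remark}

All the counts rest on the following general result. For $\lambda$ in the dual of the abstract Cartan subalgebra, let $I_\lambda$ be the maximal ideal with infinitesimal character $\lambda$. Let $\LC_\lambda$ be the Lusztig left cell attached to $\lambda$ in \cite[Section 3]{BMSZ1}; it is a set of irreducible representations of the integral Weyl group $W(\lambda)$.

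\begin{theorem}\label{thm:eq}
Let $G$ be any real reductive group in Harish-Chandra's class, and let $\Coh$ be its coherent continuation representation based on the translate of the root lattice by $\lambda$. Then the number of irreducible representations of $G$ annihilated by $I_\lambda$ is
\[
\sum_{\tau\in\LC_\lambda}[\tau:\Coh].
\]
The same holds when a character of a finite central subgroup of $G$ is fixed on both sides.
\end{theorem}

In \cite[Corollary 2.2]{BMSZ1} this sum is shown to be an upper bound. Equality is proved there when $G$ is linear or metaplectic and $W(\lambda)$ has no factor of type $E$ or $F$.

\section{Proof of Theorem \ref{thm:eq}}

Take $\lambda$ dominant, and let $\mu$ be a regular dominant element of its coset. Write $\overline\cO$ for the associated variety of $I_\lambda$, and $W_\lambda$ for the stabilizer of $\lambda$. We use two standard facts (\cite[Chapter 7]{Vo}, \cite[Section 4]{BMSZ1}).
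\begin{itemize}
\item Evaluation at $\mu$ identifies $\Coh$ with the complexified Grothendieck group $\mathcal K_\mu(G)$ of representations with infinitesimal character $\mu$.
\item Evaluation at $\lambda$ identifies the $W_\lambda$-coinvariants of $\Coh$ with $\mathcal K_\lambda(G)$. If a coherent family is irreducible at $\mu$, then at $\lambda$ it is zero or irreducible with the same complex associated variety.
\end{itemize}
Let $\Coh_\cO\subset\Coh$ be the span of the irreducible representations at $\mu$ whose complex associated variety lies in $\overline\cO$.

\begin{lemma}\label{lem:tor}
For $\tau\in\LC_\lambda$, the $\tau$-isotypic component of $\Coh$ is contained in $\Coh_\cO$.
\end{lemma}

\begin{proof}
Let $\mathcal U$ be the enveloping algebra and $\mathcal U_\mu$ its quotient with infinitesimal character $\mu$. Let $\mathcal H$ be the category of finitely generated $(\mathcal U,\mathcal U_\mu)$-bimodules that have generalized infinitesimal character $\mu$ on the left, and whose adjoint action integrates to an algebraic action of the adjoint group. We recall the following from Bernstein--Gelfand \cite{BG}.

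The category $\mathcal H$ is equivalent to a block of the highest weight category, so it has finite global dimension. Its projective objects are direct summands of bimodules $F\otimes\mathcal U_\mu$ with $F$ finite-dimensional, so they are projective as right $\mathcal U_\mu$-modules. Its complexified Grothendieck group is the group algebra $\C[W(\lambda)]$. For a projective object $\mathcal P$, the functor $\mathcal P\otimes_{\mathcal U_\mu}(\cdot)$ induces left multiplication by $[\mathcal P]$ on this algebra, and induces the coherent continuation action of $[\mathcal P]$ on $\mathcal K_\mu(G)$.

Let $\mathcal J\subset\C[W(\lambda)]$ be the span of the simple objects whose left annihilator has associated variety in $\overline\cO$. It is a left ideal, because tensoring with $F$ does not enlarge this variety. It contains every $\tau\in\LC_\lambda$, since $\LC_\lambda$ lies in the double cell of $I_\lambda$ (\cite[Section 5]{BV2}, \cite[Section 3]{BMSZ1}).

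Let $\mathcal B$ be one of the simple objects spanning $\mathcal J$, with a finite projective resolution $\mathcal P_\bullet$. Let $Z$ be a simple object of $\mathcal H$, or an irreducible Harish-Chandra module of $G$ with infinitesimal character $\mu$. Then
\[
[\mathcal B]\cdot[Z]=\sum_i(-1)^i[\mathcal P_i\otimes_{\mathcal U_\mu}Z]
=\sum_i(-1)^i[\mathrm{Tor}_i^{\mathcal U_\mu}(\mathcal B,Z)].
\]
The left annihilator of $\mathcal B$ kills every one of these Tor modules. The first choice of $Z$ therefore shows that $\mathcal J$ is a two-sided ideal, and the second shows that $\mathcal J\cdot\Coh\subset\Coh_\cO$. A two-sided ideal that contains $\tau$ contains the central idempotent of $\tau$, and the lemma follows.
\end{proof}

Evaluation at $\lambda$ is injective on $W_\lambda$-fixed vectors. It maps $\Coh_\cO$ into the span of the irreducible representations annihilated by $I_\lambda$. Every $\tau\in\LC_\lambda$ has a nonzero $W_\lambda$-fixed vector \cite[Corollary 5.30]{BV2}. By Lemma \ref{lem:tor}, the number of these representations is thus at least $\sum_\tau[\tau:\Coh]$. The opposite inequality is \cite[Corollary 2.2]{BMSZ1}.

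Our lower bound holds separately for each character of a finite central subgroup. Since equality holds for the total, it holds for each character. This proves Theorem \ref{thm:eq}.

\section{Proof of Theorem \ref{thm:count}}\label{sec:count}

\subsection{Coherent continuation representation of a cover}

We return to the groups of Section \ref{sec:intro}. Let $\Coh$ be the space of coherent families of type $\xi$ based on $\Lambda:=\lambda_\ckO+\Z^n$. It is a module for the stabilizer $W_\Lambda$ of $\Lambda$ in the Weyl group, and its restriction to $W(\lambda_\ckO)$ is the module in Theorem \ref{thm:eq}.

The elements of $\Lambda$ have $n_\rg$ \emph{good} coordinates, which lie in $\frac m2+\Z$, and $n_\rb$ \emph{bad} coordinates, which lie in $\frac{m+1}2+\Z$. Let $\sfW_k$ be the group of signed permutations of $k$ letters, and $\sfW'_k$ its subgroup of type $D$. Put $W^+:=\sfW_{n_\rg}\times\sfW_{n_\rb}$. If $m$ is odd, then $W(\lambda_\ckO)=W_\Lambda=W^+$. If $m$ is even, then $W(\lambda_\ckO)=\sfW'_{n_\rg}\times\sfW'_{n_\rb}$ and $W_\Lambda=W^+\cap\sfW'_n$.

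Consider pairs $(H,\Lambda_H)$, where $H$ is a Cartan subgroup of $G$ and $\Lambda_H$ is a coset in its dual complexified Lie algebra that is conjugate to $\Lambda$. Let $S$ be the stabilizer of $\Lambda_H$ in the real Weyl group of $H$. Fix $\mu\in\Lambda_H$ and a positive system $\Psi$ of imaginary roots, with half sum $\rho_\Psi$. Put $\sgn_\Psi(w):=(-1)^{\sharp(\Psi\setminus w\Psi)}$. Let $\mathcal X$ be the set of irreducible representations of $H$ of type $\xi$ with differential $\mu-\rho_\Psi$. The group $S$ acts on $\mathcal X$ by
\begin{equation}\label{eq:cross}
w\times\Gamma:=w\Gamma\otimes e^{\mu-w\mu+w\rho_\Psi-\rho_\Psi}.
\end{equation}
The formula of Barbasch--Vogan (\cite{BV1}; see \cite[Section 4]{BMSZ1}) reads
\begin{equation}\label{eq:BV}
\Coh\cong\bigoplus_{(H,\Lambda_H)/G}\Ind_S^{W_\Lambda}\big(\C[\mathcal X]\otimes\sgn_\Psi\big).
\end{equation}

We recall why this does not require $G$ to be linear. The standard coherent families form a basis of $\Coh$. The character of the one attached to $\Gamma$ vanishes on the other Cartan subgroups of the same or smaller split rank. On $H$ it is, up to sign, the sum of the translates of $\mathrm{tr}\,\Gamma/D_\Psi$ under the real Weyl group. Here $D_\Psi$ is the product of $\prod_{\alpha\in\Psi}(1-e^{-\alpha})$ and an invariant positive factor, so that
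\[
D_\Psi/D_{w\Psi}=\sgn_\Psi(w)\,e^{w\rho_\Psi-\rho_\Psi}.
\]
Filtering $\Coh$ by split rank and restricting characters to Cartan subgroups gives \eqref{eq:BV}.

For the rest of this section, $G_0=\SO_0(p,q)$ and $\xi=(\half,0)$. Write $\R^{p,q}=V_+\oplus V_-$. We take for $G$ the double cover with maximal compact subgroup $\Spin(V_+)\times\SO(V_-)$.

A Cartan subalgebra corresponds to an orthogonal decomposition of $\R^{p,q}$, which we take compatible with $V_\pm$. The summands are $a_\rb$ positive planes, $a_\rg$ negative planes, $c$ copies of $\R^{2,2}$, $r$ hyperbolic planes, and a space $V_0$ of dimension at most one. The Cartan subgroup of $G_0$ is
\[
\mathrm U(1)^{a_\rb+a_\rg}\times(\C^\times)^c\times\R_{>0}^r\times F,
\]
where $F\subset\{\pm1\}^r$ consists of the vectors with product $1$. To choose $\Lambda_H$ is to declare each coordinate good or bad.

The coordinate of $\rho_\Psi$ on a definite plane lies in $\frac m2+\Z$. On the circle of a factor $\C^\times$, the weight $\rho_\Psi$ is integral, and this circle rotates one positive and one negative plane. Hence $\mathcal X$ is nonempty exactly when
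\begin{itemize}
\item the positive planes carry bad coordinates and the negative planes good ones, and
\item each factor $\C^\times$ carries one good and one bad coordinate.
\end{itemize}
Let $r_\rg$ and $r_\rb$ be the numbers of good and bad coordinates on the hyperbolic planes. Then
\begin{equation}\label{eq:sig}
n_\rg=a_\rg+c+r_\rg,\qquad n_\rb=a_\rb+c+r_\rb,\qquad p-2n_\rb=r_\rg-r_\rb+\dim(V_0\cap V_+).
\end{equation}
The real reflection in a factor $\C^\times$ interchanges its two coordinates up to sign. So the pairs $(H,\Lambda_H)$ with given $a_\rg,a_\rb,c,r_\rg,r_\rb$ form one orbit under $\mathrm O(p,q)$. The stabilizer of such a pair in $\mathrm O(p,q)$ acts on the coordinates through
\[
S^+:=\sfW_{a_\rg}\times\sfW_{r_\rg}\times\sfW_c\times\sfW_{a_\rb}\times\sfW_{r_\rb}\subset W^+,
\]
where $\sfW_c$ is embedded diagonally.

On $\sfW_k$, let $\varepsilon$ be the product of the signs and $\bsgn$ the sign of the underlying permutation. A subscript will indicate a factor of $S^+$. Without a subscript, $\varepsilon$ denotes the restriction to $S^+$ of the character $\varepsilon$ of $\sfW_n$. The imaginary roots form a system of type $D_{a_\rg+a_\rb}\times A_1^c$ or $B_{a_\rg+a_\rb}\times A_1^c$. Thus $\sgn_\Psi$ is the restriction to $S$ of
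\[
\chi:=\begin{cases}
\bsgn_{a_\rg}\bsgn_{a_\rb}\,\varepsilon_c,&\text{if $m$ is even};\\
\bsgn_{a_\rg}\bsgn_{a_\rb}\,\varepsilon_{a_\rg}\varepsilon_{a_\rb}\varepsilon_c,&\text{if $m$ is odd}.
\end{cases}
\]
We also need the character
\[
\eta:=\begin{cases}
\varepsilon_{a_\rb}\varepsilon_c\varepsilon_{r_\rb},&\text{if $m$ is even};\\
\varepsilon_{a_\rb}\varepsilon_c\varepsilon_{r_\rg},&\text{if $m$ is odd and $V_0\subset V_-$};\\
\varepsilon_{a_\rg}\varepsilon_c\varepsilon_{r_\rb},&\text{if $m$ is odd and $V_0\subset V_+$}.
\end{cases}
\]

\begin{proposition}\label{prop:coh}
We have
\[
\Ind_{W_\Lambda}^{W^+}\Coh\cong\bigoplus\Ind_{S^+}^{W^+}(\chi\otimes E_1\otimes E_2),
\]
where the sum runs over the solutions of \eqref{eq:sig}. Here $E_1$ is $1\oplus\varepsilon$ for even $m$ and $1$ for odd $m$, while $E_2$ is $1\oplus\eta$ for even $r$ and $1$ for odd $r$.
\end{proposition}

\begin{proof}
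Fix an $\mathrm O(p,q)$-orbit of pairs. Let $\mathcal Y$ be the quotient of $\pi_0(\mathrm O(p,q))$ by the image of the centralizer of the Cartan subalgebra. The $G$-classes in the orbit correspond to the $S^+$-orbits on $\mathcal Y$, and $S$ is the stabilizer of a point. So the sum of $\Ind_S^{S^+}1$ over these classes is $\C[\mathcal Y]$.

The group $\pi_0(\mathrm O(p,q))$ is given by the determinants on $V_+$ and $V_-$. The image of the centralizer is generated by the reflection in $V_0$ (if $m$ is odd) and by $(-1,-1)$ (if $r\geq1$). Hence $\C[\mathcal Y]=E_1$ if $r\geq1$. If $r=0$, the two determinants on $V_0^\perp$ are $\varepsilon_{a_\rb}\varepsilon_c$ and $\varepsilon_{a_\rg}\varepsilon_c$, which gives $\C[\mathcal Y]=E_1\otimes E_2$.

It remains to find $\mathcal X$. The preimage of $F$ in $G$ is the group of even products, with signs, of $r$ anticommuting Clifford generators. The identity component of $H$ is central in $H$. So $\mathcal X$ has one element if $r$ is zero or odd, and in these cases we are done.

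If $r\geq2$ is even, then $\mathcal X$ has two elements. They take opposite values on a lift $\tilde z$ of the element $z$ that acts by $-1$ on $V_0^\perp$ and by $1$ on $V_0$. By \eqref{eq:cross}, $w\in S$ multiplies the value at $\tilde z$ by three signs.
\begin{itemize}
\item The component of $\tilde z$ in $\Spin(V_+)$ is the volume element of $V_+\cap V_0^\perp$. Conjugation multiplies it by the determinant of $w$ on that space. This is $\varepsilon(w)$ if $m$ is odd and $V_0\subset V_+$, and is $1$ otherwise.
\item The sign $e^{\mu-w\mu}(z)$ counts the sign changes of $w$ on non-integral coordinates. It is $\varepsilon_{a_\rb}\varepsilon_c\varepsilon_{r_\rb}$ for even $m$, and $\varepsilon_{a_\rg}\varepsilon_c\varepsilon_{r_\rg}$ for odd $m$.
\item The sign $e^{w\rho_\Psi-\rho_\Psi}(z)$ counts the short roots in $\Psi\setminus w\Psi$. It is $1$ for even $m$, and $\varepsilon_{a_\rg}\varepsilon_{a_\rb}$ for odd $m$.
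\end{itemize}
In each case the product is $\eta(w)$. Hence $\C[\mathcal X]=E_2|_S$, and the proposition follows from \eqref{eq:BV}.
\end{proof}

\subsection{The left cell and a generating function}

We label irreducible representations of $\sfW_k$ by pairs of Young diagrams, so that $1=((k),\emptyset)$, $\bsgn=((1^k),\emptyset)$, and tensoring with $\varepsilon$ interchanges the two diagrams.

An \emph{arrangement} is a pair of sequences $(X_i)_{i\geq0}$, $(Y_i)_{i\geq1}$ such that $X_0=R_1$ and $(X_i,Y_i)$ is an ordering of $(R_{2i},R_{2i+1})$ for $i\geq1$. For even $m$ we also require $Y_h=R_s$. Define Young diagrams by their column lengths:
\[
\gamma:\ \lceil X_i/2\rceil,\qquad\gamma':\ \lfloor Y_i/2\rfloor,\qquad
\beta^+:\ \lceil B_i/2\rceil,\qquad\beta:\ \lfloor B_i/2\rfloor\quad(1\leq i\leq l\text{ for }\beta^+,\beta).
\]
Note that $\gamma\supset\gamma'$. By \cite[Proposition 8.3]{BMSZ1}, the cell $\LC_{\lambda_\ckO}$ has one member for each arrangement. For odd $m$ this member is
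\[
(\gamma',\gamma)\otimes(\beta^+,\beta).
\]
For even $m$ we have $\beta^+=\beta$, and it is a constituent of the restriction of $(\gamma,\gamma')\otimes(\beta,\beta)$ to $W(\lambda_\ckO)$.

Write $\kappa+\sv_a$ (resp.\ $\kappa+\sh_a$) for the sum of the diagrams obtained from $\kappa$ by adding $a$ boxes, no two in the same row (resp.\ column). For diagrams $\kappa,\kappa'$, put
\[
F_{\kappa/\kappa'}(t):=\sum_{a,r\geq0}[\kappa:\kappa'+\sv_a+\sh_r]\,t^r.
\]
In terms of column lengths, $\kappa$ occurs in some $\kappa'+\sv_a$ exactly when $\kappa_i\geq\kappa'_i\geq\kappa_{i+1}$ for all $i$.

\begin{lemma}\label{lem:comb}
The sum of $F_{\gamma/\beta}(t)\,F_{\beta^+/\gamma'}(t^{-1})$ over all arrangements is $Q_\ckO(t)$ if $\ckO$ is interlaced, and is zero otherwise.
\end{lemma}

\begin{proof}
The intermediate diagrams in the two factors have columns $\lceil X_i/2\rceil-x_i$ and $\lceil B_i/2\rceil-y_i$, with $x_i,y_i\in\{0,1\}$. Such a choice contributes $t^{\sum x_i-\sum y_i}$. With $Y_0:=\infty$, the conditions on it are
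\begin{align}
B_i&\geq X_i+1-2x_i\geq B_{i+1}&&(0\leq i<s-h),\label{eq:x}\\
Y_{i-1}&\geq B_i+1-2y_i\geq Y_i&&(1\leq i\leq h),\label{eq:y}
\end{align}
together with conditions on the remaining columns. For even $m$, the latter say that $l\leq h$ and that the remaining variables vanish. For odd $m$, they say that $y_i=Y_i=0$ and $X_i=2x_i$ for $i>l$. This means $R_{s+1}\leq2$ and $R_{s+2}=0$. It determines the arrangement for $i>l$ and contributes the factor $t^{R_{s+1}/2}$.

There are $s$ variables in \eqref{eq:x} and \eqref{eq:y}. Without restrictions they would contribute $t^{-h}(1+t)^s$. Let $j\leq s$ and $i:=\lfloor j/2\rfloor$. Whether $R_j$ is placed as $X_i$ or as $Y_i$, the inequalities imply \eqref{eq:int}. Assuming \eqref{eq:int}, the row $R_j$ imposes only the following restrictions.
\begin{itemize}
\item If $R_j=B_i+1$, it forces $x_i=1$ when placed as $X_i$, and $y_i=0$ when placed as $Y_i$. Either way the sum is multiplied by $t/(1+t)$.
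\item If $R_j=B_{i+1}-1$, it forces $x_i=0$ when placed as $X_i$, and $y_{i+1}=1$ when placed as $Y_i$. Either way the sum is multiplied by $1/(1+t)$.
\item If $m$ is odd and $R_j=0$ is placed as $X_l$, it forces $x_l=0$. The sum is multiplied by $1/(1+t)$.
\end{itemize}
No variable is restricted twice, because $B_i\geq B_{i+1}$ and $Y_{i-1}\geq Y_i$. So each of the $2^d$ arrangements contributes $t^{u-h}(1+t)^{s-u-v}$, apart from the last restriction and the factor $t^{R_{s+1}/2}$.

For odd $m$, the last restriction applies to no arrangement if $R_s>0$, to half of them if $R_{s-1}>R_s=0$, and to all of them if $R_{s-1}=R_s=0$. This gives the factor $T(t)$.
\end{proof}

The induced representations in Proposition \ref{prop:coh} are computed by Pieri's rule and by
\[
\Ind_{\sfW_c}^{\sfW_c\times\sfW_c}1=\bigoplus(\kappa_1,\kappa_2)\otimes(\kappa_1,\kappa_2),\qquad
\Ind_{\sfW_c}^{\sfW_c\times\sfW_c}\varepsilon=\bigoplus(\kappa_1,\kappa_2)\otimes(\kappa_2,\kappa_1).
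\]
These sums, and those below, run over $|\kappa_1|+|\kappa_2|=c$.

\subsection{Real odd spin groups}

Let $m$ be odd. Then
\begin{equation}\label{eq:I}
\Ind_{S^+}^{W^+}\chi=\bigoplus(\kappa_1+\sh_{r_\rg},\,\kappa_2+\sv_{a_\rg})\otimes(\kappa_2+\sh_{r_\rb},\,\kappa_1+\sv_{a_\rb}).
\end{equation}
If $V_0\subset V_-$, then
\begin{equation}\label{eq:II}
\Ind_{S^+}^{W^+}\chi\eta=\bigoplus(\kappa_1,\,\kappa_2+\sv_{a_\rg}+\sh_{r_\rg})\otimes(\kappa_1+\sv_{a_\rb}+\sh_{r_\rb},\,\kappa_2).
\end{equation}
If $V_0\subset V_+$, then
\[
\Ind_{S^+}^{W^+}\chi\eta=\bigoplus(\kappa_1+\sv_{a_\rg}+\sh_{r_\rg},\,\kappa_2)\otimes(\kappa_1,\,\kappa_2+\sv_{a_\rb}+\sh_{r_\rb}).
\]
The last representation contains no member of the cell. Indeed, that would require $\gamma'\supset\beta^+\supset\beta\supset\gamma\supset\gamma'$, so $\beta^+=\beta$ and all four diagrams would be empty.

The terms \eqref{eq:II} occur when $V_0\subset V_-$ and $r$ is even, so only for even $p$. In them $\kappa_1=\gamma'$ and $\kappa_2=\beta$. By \eqref{eq:sig}, their total contribution is the coefficient of $t^{p-2n_\rb}$ in the sum of Lemma \ref{lem:comb}.

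\begin{lemma}\label{lem:odd}
For every $p$, the total contribution of the terms \eqref{eq:I} is also the coefficient of $t^{p-2n_\rb}$ in the sum of Lemma \ref{lem:comb}.
\end{lemma}

\begin{proof}
The diagrams $\kappa_1$ and $\kappa_2$ have columns $Y_i/2-x_i$ and $\lceil B_i/2\rceil-y_i$ for $i\geq1$, with $x_i,y_i\in\{0,1\}$. Put $x_0:=\dim(V_0\cap V_+)$. By \eqref{eq:sig}, $p-2n_\rb=\sum x_i-\sum y_i$.

We require that $\beta$ occur in $\kappa_1+\sv_{a_\rb}$ and $\gamma$ in $\kappa_2+\sv_{a_\rg}$. These are the conditions in the proof of Lemma \ref{lem:comb} with $X_i$ and $Y_i$ interchanged for all $i\geq1$, except that there is no condition on $x_0$, and that $Y_0$ is replaced by $R_1$ in \eqref{eq:y}.

The interchange permutes the arrangements. The exception matters only if $R_1=B_1-1$, when $y_1=1$ is forced instead of $x_0=0$. The resulting factor is again $1/(1+t)$, so the sum is unchanged.
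\end{proof}

Theorem \ref{thm:count} for odd $m$ now follows from Theorem \ref{thm:eq}, Proposition \ref{prop:coh}, and Lemmas \ref{lem:comb} and \ref{lem:odd}.

\subsection{Real even spin groups}

Let $m$ be even. Then
\begin{equation}\label{eq:D}
\Ind_{S^+}^{W^+}\chi=\bigoplus(\kappa_1+\sv_{a_\rg}+\sh_{r_\rg},\,\kappa_2)\otimes(\kappa_2+\sv_{a_\rb}+\sh_{r_\rb},\,\kappa_1).
\end{equation}
Put $\tilde\tau:=(\gamma,\gamma')\otimes(\beta,\beta)$, and let $\tau$ be the corresponding member of the cell.

Suppose that $n_\rg>0$, so that $\gamma\neq\gamma'$. If $n_\rb=0$, then $W_\Lambda=W(\lambda_\ckO)$. If $n_\rb>0$, then $W(\lambda_\ckO)$ has index two in $W_\Lambda$, and the other coset interchanges the two constituents of $\tilde\tau$. In both cases $\Ind_{W(\lambda_\ckO)}^{W_\Lambda}\tau=\tilde\tau|_{W_\Lambda}$. Therefore
\begin{equation}\label{eq:frob}
[\tau:\Coh]=[\tilde\tau:\Ind_{W_\Lambda}^{W^+}\Coh].
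\end{equation}

In \eqref{eq:D}, an occurrence of $\tilde\tau$ has $\kappa_1=\beta$ and $\kappa_2=\gamma'$. So it is counted by $F_{\gamma/\beta}(t)F_{\beta/\gamma'}(t^{-1})$, with exponent $r_\rg-r_\rb=p-2n_\rb$. Twisting by $\varepsilon$ replaces $(\gamma,\gamma')$ by $(\gamma',\gamma)$. This contributes nothing, since $\gamma'\supset\beta\supset\gamma$ is impossible.

The character $\eta$ is the restriction of the character $\varepsilon$ of $\sfW_{n_\rb}$, which fixes $(\beta,\beta)$. As $r\equiv p\pmod2$, the factor $E_2$ multiplies the count by $e_p$. Theorem \ref{thm:eq} and Lemma \ref{lem:comb} now give the result.

If $n_\rg=0$, then $\ckO$ is not interlaced. The right side of \eqref{eq:frob} is still an upper bound for the left side. It vanishes, because $\beta\neq\emptyset=\gamma$. This completes the proof of Theorem \ref{thm:count}.

\section{Special unipotent representations of covers of $\SO_0(2,q)$}

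In this section $G_0=\SO_0(2,q)$. We prove Theorem \ref{thm:2q} and the corresponding part of Theorem \ref{thm:unit}.

\begin{lemma}\label{lem:gen}
Suppose that $2\xi_+\neq0$. Then $\Coh$ is the sum of those terms of \eqref{eq:BV} for the character $(\half-\xi_-,\xi_-)$ whose Cartan subgroups involve neither a positive plane nor a factor $\C^\times$.
\end{lemma}

\begin{proof}
On the circle attached to a positive plane or to a factor $\C^\times$, a representation of type $\xi$ has weights in $\xi_++\frac12\Z$. The weight $\mu-\rho_\Psi$ takes a value in $\frac12\Z$ there, so $\mathcal X$ is empty.

For the other Cartan subgroups, $r$ is $1$ or $2$ and $H$ is abelian. Whether $\mathcal X$ is empty depends only on $\xi_-$. If it is not empty, it has $r$ elements, distinguished for $r=2$ by their values at $\tilde z$. Since $\SO(2)$ is abelian, the commutators of $\tilde z$ with the normalizer of $H$ in $K$ lie in the image of $\pi_1(\SO(q))$. So the action \eqref{eq:cross} does not depend on $\xi_+$.
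\end{proof}

\begin{lemma}\label{lem:card}
The cardinality of $\Un$ is as stated in Theorem \ref{thm:2q}.
\end{lemma}

\begin{proof}
First let $\xi_-=\half$. We apply Section \ref{sec:count} with the two signs interchanged, so that $\dim V_-=2$. Then $2a_\rg+2c+r\leq2$, and the terms \eqref{eq:II} do not occur.

If $c=1$, then $a_\rg=r=0$ and $n_\rg=1$. Formula \eqref{eq:D} gives $n_\rb\leq2$, and \eqref{eq:I} gives $n_\rb\leq1$, so $q\leq4$. By Lemma \ref{lem:gen}, these terms are absent when $2\xi_+\neq0$.

If $c=0$, then $\beta$ is empty: in \eqref{eq:D} it equals $\kappa_1$, and in \eqref{eq:I} the diagram $\beta^+$ is a single row. Hence $a_\rb=0$ and $n=a_\rg+r\leq2$. This forces $q=3$, $r=2$ and $a_\rg=0$. Then $\gamma$ is empty, $\ckO$ is zero, and the multiplicity is one. This proves (b).

Now let $\xi_-=0$, and consider the terms with $a_\rb=c=0$.

Suppose that $q$ is even. Then \eqref{eq:D} forces $l=0$; conversely, if $l=0$, then all terms are of this kind. An interlaced orbit with $l=0$ has the form $(R_1,1^{s-1})$, and $Q_\ckO(t)=t^{h-1}(1+t)$. By Theorem \ref{thm:count} with $p=2$, the count is $2$ for $s=4,6$ and zero otherwise.

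Suppose that $q$ is odd. Either $r=1$ and $V_0\subset V_+$, or $r=2$ and $V_0\subset V_-$. In both \eqref{eq:I} and \eqref{eq:II}, $\beta^+$ is a row of length $r_\rb$, so the bad rows of $\ckO$ are $1^{2r_\rb}$.

In \eqref{eq:I}, $\gamma$ is a column and $\gamma'$ is a row of length $r_\rg$. Since $\gamma\supset\gamma'$, we have $r_\rg\leq1$. The pairs $(r_\rg,r_\rb)=(0,1),(0,2),(1,1),(1,0)$ contribute once each, to
\[
(q-1,1^2),\qquad(q-3,1^4),\qquad(q-3,2,1^2),\qquad(q-1,2),
\]
respectively.

In \eqref{eq:II} we have $r=2$ and $\gamma'=\emptyset$. Thus $R_3=0$, and $\gamma$ has at most two columns. With $a=(q-3)/2$, its column lengths are $(a)$ for $r_\rg=0$, either $(a+1)$ or $(a,1)$ for $r_\rg=1$, and $(a+1,1)$ for $r_\rg=2$. This gives the same four orbits, once each. By Lemma \ref{lem:gen}, the count is $2$ for each of them when $2\xi_+\neq0$.

For $\xi_+=\half$ there are further terms, with $a_\rb+c=1$ and $r=0$. They have $n_\rb=1$, so they concern only odd $q$ and orbits whose bad rows are $1^2$. For such an interlaced orbit, $Q_\ckO(t)$ is $t^{-1}(1+t)^2$ if $R_2=0$, is $(1+t)(2+t)$ if $R_2=2$ and $R_3=0$, and is divisible by $t$ if $R_3=2$. Theorem \ref{thm:count} gives the counts $4$, $4$ and $0$.
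\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2q}(a)]
Let $\ckO$ be in \eqref{eq:table}. The representation $J(\alpha)$ has infinitesimal character $\lambda_\ckO$. Its Gelfand--Kirillov dimension is $q$ if $\sigma=1$ and $2q-2$ otherwise, which in both cases is $\frac12\dim\cO$. Hence all its constituents lie in $\Un$.

By Frobenius reciprocity, $\omega_{\alpha'}$ occurs in $J(\alpha)$ once if $\alpha'\equiv\alpha\pmod2$, and does not occur otherwise. So a constituent of $J(\alpha)$ containing a character of $K$ has multiplicity one in $J(\alpha)$ and does not occur in $J(\alpha+1)$. When $\sharp(\Un)=2$, it follows that $J(\alpha)$ and $J(\alpha+1)$ are irreducible and exhaust $\Un$.

When $\sharp(\Un)=4$, the same argument applies once we find two constituents of $J(\alpha)$ that contain characters of $K$. In this case $\alpha\in\frac12+\Z$, and $J(\alpha)$ is a subquotient of the minimal principal series $\Ind_P^G(\omega_\alpha\sigma_y\otimes e^0)$. Here $y$ is $\frac q2-1$ or $\frac12$, so $y\in\frac12+\Z$.

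Induce in stages through the stabilizer of an isotropic plane. The intermediate representation is a principal series of a cover of $\mathrm{SL}_2(\R)$, with weights $\alpha+2\Z$ and parameter $\pm y$. One of $y\pm\alpha$ is an odd integer, so it has two constituents, with weights bounded above and below respectively. The character $\omega_{\alpha'}$ occurs in the representation induced from such a constituent exactly when $\alpha'$ is one of its weights. Thus $\omega_{\alpha'}$ for $\alpha'\gg0$ and for $\alpha'\ll0$ lie in different constituents of $J(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unit} for $\SO_0(2,q)$]
The representation $\sigma_0$ is unitary. For $q\geq5$, $\sigma_{1/2}$ lies in the complementary series, as $\frac12<\frac q2-1$. So in the first three lines of \eqref{eq:table}, $J(\alpha)$ is unitarily induced.

Let $q$ be odd and $\ckO=(q-1,2)$, and suppose that the irreducible representation $J(\alpha)$ is unitarizable. Its infinitesimal character is $\lambda=(\frac12,\rho')$, where $\rho'$ is the half sum of the positive roots of $\mathfrak{so}(q)$. We use Parthasarathy's inequality, which for a one-dimensional $K$-type is immediate.

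Let $f$ be a unit vector of type $\omega_{\alpha'}$, where $\alpha'\in\alpha+2\Z$. Let $\mathfrak p^\pm$ be the holomorphic and antiholomorphic parts of the complexified Cartan decomposition. Write the Casimir operator using the positive system that contains the roots of $\mathfrak p^\pm$. This gives
\[
|\lambda|^2=\big|(\alpha'\pm\tfrac q2,\rho')\big|^2-2\sum_\delta\|Z_\delta f\|^2,
\]
where $Z_\delta$ runs over suitably normalized root vectors in $\mathfrak p^\pm$. Hence $|\alpha'\pm\frac q2|\geq\frac12$ for all $\alpha'\in\alpha+2\Z$ and both signs.

Since $q$ is odd, the distances from $\alpha+\frac q2$ and from $\alpha-\frac q2$ to $2\Z$ add up to $1$. Both must then equal $\frac12$, so $\alpha\in\Z$. This contradicts $\xi_+\neq0$.
\end{proof}

\section{Special unipotent representations of covers of quaternionic spin groups}

In this section $G_0=\SO^*(2n)$ and $2\xi\neq0$. We prove Theorem \ref{thm:star}. The rest of Theorem \ref{thm:unit} then follows, since $I(\xi)$ is unitarily induced.

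The Cartan subgroups of $G_0$ are $(\C^\times)^c\times\mathrm U(1)^{n-2c}$, for $0\leq 2c\leq n$. Each factor $\mathrm U(1)$ generates $\pi_1(G_0)$, and $\mu-\rho_\Psi$ has coordinates in $\frac12\Z$. So $\mathcal X$ is empty unless $n=2c$.

Let $n=2c$. The circle in each factor $\C^\times$ lies in the simply connected group $\mathrm{SL}_1(\mathbb H)$. Hence $\mathcal X$ has one element if the two coordinates on each factor are both good or both bad, and is empty otherwise. The real Weyl group is the centralizer $\mathsf H_c\subset\sfW_{2c}$ of a product of $c$ disjoint transpositions. Thus \eqref{eq:BV} has at most one term. It occurs when $n_\rg$ and $n_\rb$ are even, and has $S=\mathsf H_{n_\rg/2}\times\mathsf H_{n_\rb/2}$.

By \cite[(8.15)]{BMSZ1},
\[
\Ind_{\mathsf H_k}^{\sfW_{2k}}\sgn_\Psi=\bigoplus_{|\kappa|=k}(\kappa,\kappa).
\]
If $n_\rg>0$, then $\gamma\neq\gamma'$ for every arrangement. By \eqref{eq:frob} and Theorem \ref{thm:eq}, the set $\Un$ is empty.

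Let $n_\rg=0$. The cells of the two orbits with the given diagram are the two constituents of $(\beta,\beta)|_{\sfW'_n}$. Their multiplicities in $\Coh$ add up to
\[
[(\beta,\beta):\Ind_{\sfW'_n}^{\sfW_n}\Coh]=1.
\]
So the two sets $\Un$ together have exactly one element.

The representation $I(\xi)$ has infinitesimal character $\lambda_\ckO$ for one of the two orbits. Its Gelfand--Kirillov dimension is $\frac12\dim\cO$, since $\cO$ is induced from the zero orbit of the complexified Lie algebra of $L_0$ \cite[Lemma 1]{BMSZ3}. Hence all its constituents are isomorphic to that one element.

Finally, a power of the determinant of $\mathrm U(n)$ with exponent in $\xi+\Z$ is a character of $K$ of type $\xi$. It is trivial on the semisimple group $K\cap L_0$, so it occurs exactly once in $I(\xi)$. Therefore $I(\xi)$ is irreducible, which completes the proof.

\begin{thebibliography}{99}

\bibitem{AIMV} Adams, J., Ionov, A., Mason-Brown, L. and Vogan, D. A.: The unitarity of Arthur packets for real reductive groups, arXiv:2606.01609.

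\bibitem{BMSZ1} Barbasch, D., Ma, J.-J., Sun, B. and Zhu, C.-B.: Special unipotent representations of real classical groups: counting and reduction, arXiv:2205.05266.

\bibitem{BMSZ2} Barbasch, D., Ma, J.-J., Sun, B. and Zhu, C.-B.: Special unipotent representations of real classical groups: construction and unitarity, arXiv:1712.05552.

\bibitem{BMSZ3} Barbasch, D., Ma, J.-J., Sun, B. and Zhu, C.-B.: Genuine special unipotent representations of spin groups, arXiv:2303.03571.

\bibitem{BT} Barbasch, D. and Tsai, W.-Y.: Representations associated to small nilpotent orbits for real Spin groups, arXiv:1702.04841.

\bibitem{BV1} Barbasch, D. and Vogan, D. A.: Weyl group representations and nilpotent orbits, in: Representation Theory of Reductive Groups, 21--33, Birkh\"auser, 1983.

\bibitem{BV2} Barbasch, D. and Vogan, D. A.: Unipotent representations of complex semisimple groups, Ann. of Math. \textbf{121}, 41--110, 1985.

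\bibitem{BG} Bernstein, J. N. and Gelfand, S. I.: Tensor products of finite and infinite dimensional representations of semisimple Lie algebras, Compositio Math. \textbf{41}, 245--285, 1980.

\bibitem{DMB} Davis, D. and Mason-Brown, L.: Hodge theory, intertwining functors, and the Orbit Method for real reductive groups, arXiv:2503.14794.

\bibitem{Kn} Knapp, A. W.: Nilpotent orbits and some small unitary representations of indefinite orthogonal groups, J. Funct. Anal. \textbf{209}, 2004.

\bibitem{LS} Loke, H. Y. and Savin, G.: The smallest representations of nonlinear covers of odd orthogonal groups, Amer. J. Math. \textbf{130}, 2008.

\bibitem{Sa} Sahi, S.: Unitary representations on the Shilov boundary of a symmetric tube domain, Contemp. Math. \textbf{145}, 1993.

\bibitem{Ts1} Tsai, W.-Y.: Some genuine small representations of a nonlinear double cover, arXiv:1412.4274.

\bibitem{Ts2} Tsai, W.-Y.: Lift of the trivial representation: the nonsplit type $D$ case, arXiv:2609.23675.

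\bibitem{Vo} Vogan, D. A.: Representations of Real Reductive Lie Groups, Progr. Math. \textbf{15}, Birkh\"auser, 1981.

\bibitem{Yu} Yu, S.: Special unipotent representations and the coadjoint orbit method, arXiv:2607.20144.

\end{thebibliography}
\end{document}
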